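# A short construction of a nonseparable reflexive space with only ℓ₁ spreading models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Argyros and Motakis constructed, for each countable ordinal α, a reflexive Banach space with an unconditional basis of size continuum in which every bounded sequence without a convergent subsequence has a subsequence generating an $\ell_1^\alpha$ spreading model. We give a short proof. The combinatorics on trees in the known proofs is replaced by one compactness lemma for finite subsets of $[0,1]$ in the Hausdorff metric.

## 1. Introduction

Let $\mathcal S_\alpha$ be the Schreier family of order $\alpha$, recalled below. A bounded sequence $(x_k)$ in a Banach space *generates an $\ell_1^\alpha$ spreading model* if there is $c>0$ such that

$$
\Big\|\sum_{k\in S}a_kx_k\Big\|\ \ge\ c\sum_{k\in S}|a_k|\qquad\text{for all } S\in\mathcal S_\alpha\text{ and all scalars }a_k. \tag{1}
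$$

**Theorem** (Argyros–Motakis [4]). *Let $1\le\alpha<\omega_1$. There is a reflexive Banach space $X$, with a 1-unconditional basis of cardinality $2^{\aleph_0}$, in which every bounded sequence without a norm convergent subsequence has a subsequence generating an $\ell_1^\alpha$ spreading model. In particular, $X$ admits only $\ell_1$ as a spreading model.*

*If $\alpha=\omega$, then every normalized weakly null sequence in $X$ has a single subsequence that generates an $\ell_1^n$ spreading model for every $n\in\mathbb N$.*

This contains the theorem in the introduction of [4] and both of its sharper forms, Theorems 3.6 and 4.12 (arXiv numbering). The combinatorial theorem of [4], that α-large compact hereditary families exist on the continuum, is recovered in Remark 3.

### Previous proofs

The separable prototype is Tsirelson's space [11, 7]. Lopez-Abad and Todorcevic [9] showed that its direct analogue on an uncountable ordinal always contains $c_0$ or some $\ell_p$. I know of two proofs of the Theorem.

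Argyros and Motakis [4] build a sequence of families of finite subsets of the Cantor set. They combine the associated norms through a Tsirelson space, following the interpolation method of [6]. Their families come from a recursion with two kinds of branching in the dyadic tree, "skipped" and "attached". Most of their proof develops the structure of these families and reduces an arbitrary block sequence to one of the two kinds.

Brech, Lopez-Abad and Todorcevic [5] use the same interpolation method and isolate its combinatorial input, a *multiplication* of compact families. They reach every cardinal below the first Mahlo cardinal, and they also bound the order of the spreading models from above. These extensions are not treated here. Their proof for the continuum goes through homogeneous families on trees. It uses Cantor–Bendixson rank estimates, Ramsey theory, and canonical forms for sequences of finite subtrees.

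### What is new

We keep the formula for the norm from [4]. The property required of the families, Proposition 2(b), is a form of the multiplication of [5]. The new part is the construction of the families, which was the main work in both papers.

The idea is to keep each family compact in the *Hausdorff metric*. Every sequence in the family then has a subsequence converging rapidly to a finite set. We define the next family to consist of the Schreier unions of such rapidly convergent sequences, together with their limits. The multiplication property now holds by definition, and only compactness of the new family has to be checked (Lemma 1).

No trees, ranks or Ramsey theorems are needed, and one argument covers all α. We also prove reflexivity directly from Mazur's theorem, without the saturation results used in [4].

### Classical facts used

**Schreier families** [2]. The family $\mathcal S_0$ consists of $\varnothing$ and the singletons of $\mathbb N=\{1,2,\dots\}$. The family $\mathcal S_{\beta+1}$ consists of $\varnothing$ and the unions of sets $S_1<\dots<S_m$ in $\mathcal S_\beta$ with $m\le\min S_1$. For limit $\beta$, one fixes $\beta_n\uparrow\beta$ and puts $\mathcal S_\beta=\bigcup_n\{S\in\mathcal S_{\beta_n}:S\subset[n,\infty)\}$. For $\beta=\omega$ we take $\beta_n=n$.

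Fix $\alpha\ge1$ and write $\mathcal S=\mathcal S_\alpha$. This family of finite sets is compact in $\{0,1\}^{\mathbb N}$, and it contains all singletons and sets of arbitrarily large size. It is hereditary (closed under subsets) and spreading (closed under moving elements to the right). Because it is spreading, (1) passes to subsequences.

**The separable Tsirelson space $T$ of order α** ([11, 7, 2, 3]; see [10, §3]). This is the completion of $c_{00}(\mathbb N)$ in the norm satisfying

$$
\|u\|_T=\max\Big\{\|u\|_\infty,\ \tfrac12\sup\sum_{i=1}^m\|E_iu\|_T\Big\}.
$$

Here $Eu$ is the restriction of $u$ to $E$, and the supremum runs over nonempty finite sets $E_1<\dots<E_m$ with $\{\min E_i:i\le m\}\in\mathcal S$. The space $T$ is reflexive, and its unit vectors form a normalized 1-unconditional basis. If $E_1<E_2<\cdots$ are nonempty finite sets, then $\min E_k\ge k$, so spreading gives

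$$
\|u\|_T\ \ge\ \tfrac12\sum_{k\in S}\|E_ku\|_T\qquad(u\in T,\ S\in\mathcal S). \tag{2}
$$

**James's theorem** ([8]; see [1, §3.3]). A nonreflexive space with a countable unconditional basis has a normalized block sequence equivalent to the unit vector basis of $c_0$ or of $\ell_1$.

All three are also taken as known in [4]. Beyond them we use only textbook functional analysis. Subsequences are always reindexed by $\mathbb N$.

## 2. The families

Let $I=[0,1]$. The Hausdorff distance $d(A,B)$ between nonempty finite sets $A,B\subset I$ is the least $r$ such that every point of either set is within $r$ of the other set. Note that

$$
d(A\cup A',B\cup B')\le\max\{d(A,B),\,d(A',B')\}.
$$

For a family $\mathcal F$ of nonempty finite subsets of $I$, define

$$
\mathcal F^+=\Big\{F\cup\bigcup_{k\in S}F_k\ :\ S\in\mathcal S,\ \ F,F_1,F_2,\ldots\in\mathcal F,\ \ d(F_k,F)\le\tfrac1k\text{ for all }k\Big\}.
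$$

This is again a family of nonempty finite sets. Taking $S=\varnothing$ and $F_k=F$ shows that $\mathcal F\subset\mathcal F^+$.

**Lemma 1.** *If $\mathcal F$ is $d$-compact, then so is $\mathcal F^+$.*

*Proof.* Let $A^j=F^j\cup\bigcup_{k\in S^j}F^j_k$, $j\in\mathbb N$, be members of $\mathcal F^+$, written as in the definition. Since $\mathcal S$ and $\mathcal F$ are compact, we may pass to a diagonal subsequence along which, as $j\to\infty$,

$$
S^j\to S\in\mathcal S,\qquad F^j\to F\in\mathcal F,\qquad F_k^j\to F_k\in\mathcal F\quad\text{for each }k.
$$

Then $d(F_k,F)\le1/k$, so $A=F\cup\bigcup_{k\in S}F_k$ belongs to $\mathcal F^+$. Since $S$ is finite, the sets $B^j=F^j\cup\bigcup_{k\in S}F^j_k$ converge to $A$.

Take any $N$ with $S\subset[1,N]$. For large $j$ we have $S^j\cap[1,N]=S$. Then $A^j$ is obtained from $B^j$ by adding points within $1/N$ of $F^j\subset B^j$, so $d(A^j,B^j)\le1/N$. As $N$ can be arbitrarily large, $A^j\to A$. ∎

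Let $\mathcal F_1=\{\{t\}:t\in I\}$ and $\mathcal F_{n+1}=\mathcal F_n^+$. The family $\mathcal F_1$ is isometric to $I$, so every $\mathcal F_n$ is $d$-compact. Let $\mathcal G_n$ consist of all subsets of members of $\mathcal F_n$. Thus $\mathcal G_1\subset\mathcal G_2\subset\cdots$ are hereditary families of finite sets.

**Proposition 2.** *For every $n$:*

(a) *$\mathcal G_n$ is compact in the product topology of $\{0,1\}^I$;*

(b) *every sequence in $\mathcal G_n$ has a subsequence $(A_k)$ such that $\bigcup_{k\in S}A_k\in\mathcal G_{n+1}$ for all $S\in\mathcal S$.*

*Proof.* (a) Let $A\subset I$ lie in the closure of $\mathcal G_n$. Every finite subset of $A$ is then contained in a member of $\mathcal F_n$. So the $d$-closed sets $\{F\in\mathcal F_n:t\in F\}$, $t\in A$, have the finite intersection property. By compactness some $F\in\mathcal F_n$ contains $A$, that is, $A\in\mathcal G_n$.

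(b) Given $(A_k)$ in $\mathcal G_n$, choose $F_k\in\mathcal F_n$ containing $A_k$. By compactness, pass to a subsequence such that $d(F_k,F)\le1/k$ for some $F\in\mathcal F_n$ and all $k$. For $S\in\mathcal S$ we then have $\bigcup_{k\in S}A_k\subset F\cup\bigcup_{k\in S}F_k\in\mathcal F_{n+1}$. ∎

**Remark 3.** Apply (b) to a sequence of distinct singletons. It shows that for every infinite $B\subset I$ there is an injection $\phi:\mathbb N\to B$ with $\phi(S)\in\mathcal G_2$ for all $S\in\mathcal S_\alpha$. So $\mathcal G_2$ is a compact hereditary family on the continuum that is α-large in the sense of [4].

## 3. The space

For $x\in c_{00}(I)$, put

$$
p_n(x)=\max_{A\in\mathcal G_n}\sum_{t\in A}|x(t)|,\qquad Jx=\big(2^{-n}p_n(x)\big)_{n\in\mathbb N},\qquad \|x\|=\|Jx\|_T .
$$

The $p_n$ are norms with $p_1\le p_2\le\dots\le\|\cdot\|_{\ell_1}$, so $Jx\in\ell_1\subset T$. In the coordinatewise order,

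$$
J(ax)=|a|Jx,\qquad 0\le J(x+y)\le Jx+Jy,\qquad |x|\le|y|\ \Rightarrow\ Jx\le Jy. \tag{3}
$$

The norm of $T$ is monotone on nonnegative vectors. Hence $\|\cdot\|$ is a norm, and $p_n(x)\le2^n\|x\|$.

Let $X$ be the completion of $(c_{00}(I),\|\cdot\|)$. By (3), the unit vectors $(e_t)_{t\in I}$ form a 1-unconditional basis of $X$. It has cardinality $2^{\aleph_0}$, and we may enumerate it in that order type.

A *disjoint sequence* will mean a sequence in $c_{00}(I)$ with pairwise disjoint supports.

**Lemma 4.** *Every disjoint sequence $(x_k)$ with $\delta=\inf_k\|x_k\|>0$ has a subsequence satisfying (1) for some $c>0$.*

*Proof.* *Case 1: there are $n$ and $\varepsilon>0$ such that $p_n(x_k)>\varepsilon$ for infinitely many $k$.*

Keep only these $k$. Since $\mathcal G_n$ is hereditary, there are $A_k\in\mathcal G_n$ with $A_k\subset\operatorname{supp}x_k$ and $\sum_{t\in A_k}|x_k(t)|>\varepsilon$. Pass to the subsequence given by Proposition 2(b). Let $S\in\mathcal S$ and $y=\sum_{k\in S}a_kx_k$. Summing $|y|$ over the set $\bigcup_{k\in S}A_k\in\mathcal G_{n+1}$ gives

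$$
\|y\|\ \ge\ 2^{-n-1}p_{n+1}(y)\ \ge\ 2^{-n-1}\varepsilon\sum_{k\in S}|a_k|.
$$

*Case 2: $\lim_k p_n(x_k)=0$ for every $n$.*

The vectors $Jx_k\in T$ tend to $0$ coordinatewise and have norm at least $\delta$. By a gliding hump, we may pass to a subsequence and find finite intervals $E_1<E_2<\cdots$ with $\|E_kJx_k\|_T\ge\delta/2$. Let $S\in\mathcal S$ and $y=\sum_{k\in S}a_kx_k$. For $k\in S$, disjointness gives $|y|\ge|a_kx_k|$, so $Jy\ge|a_k|Jx_k$ by (3). By (2),

$$
\|y\|=\|Jy\|_T\ \ge\ \tfrac12\sum_{k\in S}\|E_kJy\|_T\ \ge\ \frac\delta4\sum_{k\in S}|a_k|. \qquad ∎
$$

**Lemma 5.** *Every normalized disjoint sequence $(x_k)$ has convex combinations of arbitrarily small norm.*

*Proof.* Fix $n$. The functions $g_k(A)=\sum_{t\in A}|x_k(t)|$ are continuous on the compact space $\mathcal G_n$ and are bounded by $2^n$. They tend to $0$ pointwise, because a finite set $A$ meets only finitely many of the supports. By the Riesz representation theorem and dominated convergence, $g_k\to0$ weakly in $C(\mathcal G_n)$. By Mazur's theorem, some convex combination of the $g_k$ has supremum at most $1/n$. The same convex combination $y_n$ of the $x_k$ satisfies $p_n(y_n)\le1/n$.

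Now let $n$ vary. We have $\|Jy_n\|_T\le1$, and $p_m(y_n)\le1/n$ for $m\le n$. So $(Jy_n)$ is bounded and coordinatewise null. Since $T$ is reflexive, it is weakly null. Given $\varepsilon>0$, Mazur's theorem provides a convex combination with $\|\sum_n\lambda_nJy_n\|_T<\varepsilon$. Then $\sum_n\lambda_ny_n$ is a convex combination of the $x_k$, and by (3),

$$
\Big\|\sum_n\lambda_ny_n\Big\|\ \le\ \Big\|\sum_n\lambda_nJy_n\Big\|_T<\varepsilon. \qquad ∎
$$

## 4. Proof of the Theorem

**Reflexivity.** A normalized disjoint sequence is not equivalent to the basis of $c_0$, by Lemma 4 and because $\mathcal S$ contains arbitrarily large sets. It is not equivalent to the basis of $\ell_1$, by Lemma 5. By James's theorem, the closed span of any countable set of the $e_t$ is reflexive. Every sequence in $X$ lies in such a span, so $X$ is reflexive by the Eberlein–Šmulian theorem.

**Spreading models.** Let $(x_k)$ be bounded with no norm convergent subsequence. Passing to a subsequence, assume that $x_k\to x$ weakly and $\inf_k\|x_k-x\|>0$. By a gliding hump, after passing to a further subsequence there is a disjoint sequence $(y_k)$ with $\|x_k-x-y_k\|\to0$ and $\inf_k\|y_k\|>0$. By Lemma 4 we may assume that $(y_k)$ satisfies (1) with some constant $c>0$.

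Choose a finite set $D\subset I$ such that $\|Px\|<c/4$, where $P$ is the norm-one projection that erases the coordinates in $D$. For all large $k$ we have $Py_k=y_k$, and hence

$$
\|Px_k-y_k\|\le\|Px\|+\|x_k-x-y_k\|\le c/2.
$$

Discard the finitely many other terms. Then for every $S\in\mathcal S$,

$$
\Big\|\sum_{k\in S}a_kx_k\Big\|\ \ge\ \Big\|\sum_{k\in S}a_kPx_k\Big\|\ \ge\ \Big\|\sum_{k\in S}a_ky_k\Big\|-\frac c2\sum_{k\in S}|a_k|\ \ge\ \frac c2\sum_{k\in S}|a_k|.
$$

So this subsequence generates an $\ell_1^\alpha$ spreading model.

For each $m$, all $m$-element sets with sufficiently large minimum belong to $\mathcal S$. Also, passing to a subsequence does not change a spreading model. Hence any spreading model generated by the original sequence is equivalent to the unit vector basis of $\ell_1$.

**All finite orders at once.** Let $\alpha=\omega$. A normalized weakly null sequence has a basic subsequence [1, §1.5], say with basis constant $K$. By the above, a further subsequence $(x_k)$ satisfies (1) for $\mathcal S_\omega$ with some $c>0$.

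Let $S\in\mathcal S_n$. Then $S$ splits into at most $n$ successive members of $\mathcal S_\omega$, namely its singletons below $n$ and the set $S\cap[n,\infty)$. One of these pieces, $S'$, carries at least $1/n$ of $\sum_{k\in S}|a_k|$. Therefore

$$
\Big\|\sum_{k\in S}a_kx_k\Big\|\ \ge\ \frac1{2K}\Big\|\sum_{k\in S'}a_kx_k\Big\|\ \ge\ \frac{c}{2Kn}\sum_{k\in S}|a_k|.
$$

So $(x_k)$ generates an $\ell_1^n$ spreading model for every $n$. ∎
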